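\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assump}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hd}{\operatorname{head}}
\newcommand{\tl}{\operatorname{tail}}

\begin{document}
\title{The Random Graph Generated by Two Random Walks:\\ Giant Component and Critical Window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every ball samples two bins independently and uniformly, the sampled pairs form the Erd\H{o}s--R\'enyi graph process. Alon, Benjamini, Lubetzky and Sodin proposed to take the pairs instead from two non-backtracking random walks on an expander, at a cost of $O(1)$ random bits per edge. They asked whether the resulting process has a sharp threshold for the giant component.

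We prove that it does. On every expander sequence of growing girth, the threshold and the asymptotic size of the giant are those of Erd\H{o}s and R\'enyi. Our main theorem shows that the agreement persists inside the critical window. If the return probabilities of the walk are at most $n^{-1/3-\delta}$, the two processes can be coupled so that their large components have asymptotically the same sizes and geometry throughout the window. In particular they have the same Gromov--Hausdorff--Prokhorov scaling limit. The hypothesis holds for almost all regular graphs and for the non-bipartite LPS graphs. The theorem covers a general class of rapidly mixing samplers, and in that class the exponent $1/3$ is optimal.
\end{abstract}

\section{Introduction}

Suppose that each of $t$ balls samples two of $n$ bins. Joining the two bins of every ball gives a multigraph, and this multigraph governs what an allocation rule can achieve. With independent uniform samples it is the Erd\H{o}s--R\'enyi process, and the greedy rule places $n$ balls with maximum load $\log_2\log n+O(1)$ \cite{ABKU}. The balls fit into distinct bins exactly when no component has more edges than vertices. This ties allocation to the appearance of a giant component at $t=n/2$ \cite{ER}. The transition takes place in a window of order $n^{2/3}$ steps. Aldous \cite{Aldous} found the limit of the component sizes in this window, and Addario-Berry, Broutin and Goldschmidt \cite{ABG} found the limit of the components as metric spaces.

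Independent sampling costs $\Theta(\log n)$ random bits per ball, while a walk on a graph of bounded degree costs $O(1)$. Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} showed that one non-backtracking walk on a high-girth expander reproduces the maximum load of one uniform choice. Alon and Lubetzky \cite{AL} showed that its visit counts are asymptotically Poisson. Two questions about a pair of such walks were left open in \cite{ABLS}. The first was whether the power of two choices survives. Tang and Subramanian \cite{TS} proved that it does, and proposed to derandomize other uses of uniform sampling in the same way. They later recovered the fluid limit of the corresponding queueing system \cite{TS2}. For a different approach, based on hash functions, see \cite{Chen}. The second question concerns the sampled graph itself, and can be put as follows.
\begin{quote}\itshape
Add at time $t$ an edge between the positions $W_1(t)$ and $W_2(t)$ of the two walks. Does this process behave like the random graph process? In particular, is there a sharp threshold for the appearance of a giant component?
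\end{quote}
To our knowledge this question has remained open.

Bounds on the maximum load can afford to lose constant factors in probabilities. Locating a threshold cannot, and in the critical window a relative error of order $n^{-1/3}$ in the branching rate changes the answer. The edges, moreover, have correlations of constant order. If a walk crosses an edge $yy'$ of the expander, then at any other visit to $y$ it has a constant chance of crossing $yy'$ again. Paths in the sampled graph therefore come with parallel copies.

\medskip
\textbf{\textit{Overview of Results:}} Theorem~\ref{thm:giant} answers the question for all expanders with few short cycles. Theorem~\ref{thm:window}, the main result, couples the walk process with the Erd\H{o}s--R\'enyi process across the critical window, and Corollary~\ref{cor:limit} deduces the scaling limit. Theorem~\ref{thm:sharp} shows that the exponent in the hypothesis of Theorem~\ref{thm:window} cannot be improved.

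Both positive results use Lindeberg's method \cite{Lindeberg}: the edges are replaced by independent ones, one at a time. The new observation is that the critical geometry is determined by only about $n^{1/3}$ edges, and that no two of these are likely to arrive within a mixing time of each other. We also borrow the sprinkling argument of \cite{AKS,ABS}, and the device of building critical components out of barely subcritical ones, as in \cite{BBSW}.

\subsection{Mixing Inequalities}

Fix $k\ge3$ and $\lambda<k$. An \emph{expander} is a $k$-regular graph $G$ on a set $V$ of $n$ vertices whose adjacency eigenvalues, apart from one eigenvalue $k$, lie in $[-\lambda,\lambda]$. The non-backtracking walk is a Markov chain on the $kn$ directed edges. Let $P$ be its transition matrix, $\Pi$ the matrix with all entries $1/(kn)$, and $W(t)$ its current vertex. We write w.h.p.\ for ``with probability tending to one as $n\to\infty$''.

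\begin{thm}[Lubetzky and Peres {\cite[Proposition 3.1]{LP}}]\label{thm:LP}
The matrix $(k-1)P$ is unitarily similar to a block diagonal matrix with one block $(k-1)$, blocks $(\pm1)$, and, for each nontrivial eigenvalue $\mu$ of $G$, a triangular $2\times2$ block whose diagonal entries are the roots of $z^2-\mu z+k-1$.
\end{thm}

\begin{cor}\label{cor:mix}
There are $C$ and $\beta<1$, depending only on $k$ and $\lambda$, such that
\[
\|P^j-\Pi\|\le C\beta^j,\qquad \Pr\bigl(W(t+j)=v\mid\text{the walk up to time }t\bigr)\le \frac1n+C\beta^j .
\]
For some $T=O(\log n)$ and all $j\ge T$, every entry of $P^j$ is $(1\pm n^{-10})/(kn)$.
\end{cor}
\begin{proof}
For $|\mu|\le\lambda$ the roots have modulus bounded away from $k-1$. The off-diagonal entries are bounded because $\|P\|\le1$. This gives the norm bound, and the other statements follow by taking entries.
\end{proof}

\section{The Giant Component: Model}

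Let $W_1,W_2$ be independent non-backtracking walks on an expander $G$, started from uniform directed edges. Let $H_t$ be the multigraph on $V$ with edges $\{W_1(s),W_2(s)\}$, $1\le s\le t$. Let $H_t^*$ be the same multigraph for independent uniform samples. Write $\mathcal C_i(H)$ for the $i$-th largest component of $H$, and
\[
\rho_j=\Pr\bigl(W_1(t+j)=W_1(t)\bigr).
\]

\begin{assump}\label{as:1}
For every fixed $j$, the expander $G$ has $o(n)$ cycles of length $j$.
\end{assump}

This holds whenever the girth tends to infinity. It implies $\rho_j\to0$ for each fixed $j\ge1$. Together with Corollary~\ref{cor:mix}, it gives $\bar\rho:=\sum_{j=1}^T\rho_j\to0$.

\subsection{Model Setup}

\begin{defn}
A \emph{sampler} is a pair of independent random sequences $W_1,W_2$ in $V$ such that, for some $T=O(\log n)$:
\begin{enumerate}[(i)]
\item every $W_\sigma(t)$ is uniform on $V$;
\item $\Pr(E\cap F)=(1\pm n^{-10})\Pr(E)\Pr(F)$ whenever $E$ is determined by $(W_\sigma(s))_{s\le t}$ and $F$ by $(W_\sigma(s))_{s>t+T}$.
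\end{enumerate}
Its $t$-th \emph{hybrid} agrees with it up to time $t$ and uses independent uniform samples afterwards.
\end{defn}

The two walks form a sampler, and every hybrid of a sampler is a sampler. We define $H_t$ as above for any sampler, and call the two sequences its walkers.

A \emph{slot} is a pair $(t,\sigma)$, and its \emph{value} is $W_\sigma(t)$. A \emph{step} $a$ is an edge with a direction. It consists of a time $t$, a tail slot $(t,\sigma)$ and a head slot $(t,3-\sigma)$, with values $\tl(a)$ and $\hd(a)$. A \emph{path} is a sequence of steps with $\hd(a_i)=\tl(a_{i+1})$ that repeats no vertex. Distances between slots or steps always refer to their times.

We use (ii) in the following form. Take an interval of slots of one walker. If all other slots under consideration on that walker are more than $T$ away, then the values in the interval are independent of all the others, up to a factor $1\pm n^{-9}$. No computation below does this more than $O(n)$ times, so we omit the accumulated factor $1+o(1)$.

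\section{The Giant Component: Main Results}

\begin{thm}\label{thm:giant}
Fix $c>0$, let $m=\lfloor cn/2\rfloor$, and let $\zeta(c)$ be the largest root of $1-\zeta=e^{-c\zeta}$. Under Assumption~\ref{as:1},
\[
|\mathcal C_1(H_m)|/n\to\zeta(c),\qquad |\mathcal C_2(H_m)|/n\to0
\]
in probability. In particular the giant component has a sharp threshold at $n/2$ edges.
\end{thm}

Replacement shows that the correct number of vertices lie in large components. Sprinkling then merges these components.

\subsection{Preliminary Results}

In this subsection $K$ is a constant, and implied constants may depend on $K$ and $c$.

\begin{lemma}\label{lem:short}
Let $H$ consist of the edges of a hybrid at a fixed subset of the times $1,\dots,m$, and let $x\ne x'$. The probability that the component of $x$ has fewer than $K$ vertices and contains $x'$ or a cycle is $O(\bar\rho+T/n)$.
\end{lemma}
\begin{proof}
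On this event there is a trail of at most $K$ steps with distinct times that starts at $x$ and ends at $x'$ or at one of its own earlier vertices. Follow it as long as its steps are pairwise more than $2T$ apart. Each such step has at most $cn$ choices and has the required tail with probability $1/n$. If the whole trail is followed, its last head takes an allowed value with probability $O(1/n)$.

Otherwise the head of the last step followed equals the value of one of $O(T)$ other slots. Those on the same walker and within $T$ of this head contribute $O(\bar\rho+T/n)$ in total. Each of the others contributes $1/n$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $F(H)$ be the fraction of vertices of $H$ in components of size at least $K$. Let $\zeta_K(c)$ be the probability that a Poisson$(c)$ branching process has at least $K$ individuals. Then $F(H_m)\to\zeta_K(c)$ in probability.
\end{lemma}
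\begin{proof}
Put $\varphi=(F-\zeta_K(c))^2$. It is classical that $\E\varphi(H_m^*)\to0$. So it suffices to show that $\E\varphi$ changes by $o(1/n)$, uniformly in $t$, between hybrids $t-1$ and $t$.

These hybrids differ only in the edge $e$ at time $t$. Let $H$ be the graph of the first $m$ edges of either one. Let $N$ be the set of edges at times $t-2T,\dots,t-1$, and put $H^-=H-N-e$. Define
\[
\Delta=\varphi(H)-\varphi(H-e),\qquad \Delta'=\varphi(H^-+e)-\varphi(H^-).
\]
The graph $H-e$ is common to both hybrids, and by (ii) the two values of $\E\Delta'$ differ by $O(n^{-10})$. It remains to prove $\E|\Delta-\Delta'|=o(1/n)$.

One edge changes $F$ by at most $2K/n$, so $|\Delta-\Delta'|=O(1/n)$ always. Let $\mathcal B$ be the event that an endpoint of $e$ and an endpoint of an edge of $N$ lie in the same component of $H^-$, of size less than $K$. Outside $\mathcal B$, adding $e$ changes $F$ by the same amount in $H-e$ as in $H^-$. Then $|\Delta-\Delta'|=O(T/n^2)$. We must therefore show that $\Pr(\mathcal B)\to0$.

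If $e$ is an independent edge, $\Pr(\mathcal B)=O(T/n)$. Otherwise consider the pair $W_\sigma(t),W_{\sigma'}(t-j)$, and fix a constant $j_0$. Pairs with $\sigma\ne\sigma'$ contribute $O(T/n)$ in total. Pairs with $\sigma=\sigma'$ and $j>j_0$ contribute $O(T/n+\beta^{j_0})$, by Corollary~\ref{cor:mix}. A pair with $\sigma=\sigma'$ and $j\le j_0$ can be treated as independent of $H^-$. By Lemma~\ref{lem:short} it contributes at most $\rho_j+O(\bar\rho+T/n)=o(1)$. Now let $j_0\to\infty$.
\end{proof}

\subsection{Proof of the Main Theorem}

Since $\zeta_K(c)\downarrow\zeta(c)$, Lemma~\ref{lem:local} gives $|\mathcal C_1|+|\mathcal C_2|\le(\zeta(c)+o(1))n$ w.h.p. It remains to bound $|\mathcal C_1|$ from below when $c>1$.

Take $1<c'<c$ and $0<\eta<\zeta(c')/4$, and put $m'=\lfloor c'n/2\rfloor$. Let $A,B\subseteq V$ have at least $\eta n$ vertices each. The pair of walks is a chain with matrix $P\otimes P$. Let $Z$ be the coordinate projection onto its states with $(W_1,W_2)\notin A\times B$. By Corollary~\ref{cor:mix}, for a large constant $j$,
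\[
\|Z(P\otimes P)^jZ\|\le\|Z(\Pi\otimes\Pi)Z\|+\eta^2/2\le1-\eta^2/2 .
\]
Hence, given the history up to time $m'$, the probability that no later edge of $H_m$ joins $A$ to $B$ is at most $e^{-an}$. Here $a>0$ does not depend on $K$.

Choose $K>1/a$. The graph $H_{m'}$ has at most $n/K$ components of size at least $K$, and w.h.p.\ they cover at least $(\zeta(c')-\eta)n$ vertices. There are at most $2^{n/K}$ ways to split them into two classes. So w.h.p.\ every split with at least $\eta n$ vertices on each side is crossed by an edge of $H_m$. One component of $H_m$ then contains all but $2\eta n$ of these vertices. Let $\eta\to0$ and $c'\to c$. \qed

\begin{cor}
Under Assumption~\ref{as:1}, the largest number of the first $m$ balls that fit into distinct bins is w.h.p.\ the same as for independent samples, up to $o(n)$. It is $m-o(n)$ if and only if $c\le1$.
\end{cor}
\begin{proof}
This number is $n$ minus the number of tree components. Lemma~\ref{lem:local}, applied for every $K$, determines the number of components up to $o(n)$. By Lemma~\ref{lem:short}, w.h.p.\ only $o(n)$ components contain a cycle. The last assertion is classical for $H_m^*$.
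\end{proof}

\section{The Critical Window: Model}

We now consider any sampler with two further properties. The first limits returns. The second makes parallel copies of a path die out.

\begin{assump}\label{as:2}
There are constants $\delta>0$ and $\theta<1$ such that, for all $\sigma$ and $t$,
\begin{gather}
\Pr\bigl(W_\sigma(s)=W_\sigma(t)\bigr)\le\rho:=n^{-1/3-\delta}\qquad\text{for all }s\ne t,\label{eq:ret}\\
\frac1n\sum_{y\in V}\ \max_{y'\ne y}\sum_{|s-t|\le\log^2n}\Pr\bigl(W_\sigma(s)=y'\mid W_\sigma(t)=y\bigr)\le\theta .\label{eq:theta}
\end{gather}
\end{assump}

We may take $\delta\le1/10$. Every hybrid then satisfies Assumption~\ref{as:2}, with $\theta+o(1)$ in place of $\theta$. So does the independent sampler. For walks, only \eqref{eq:ret} has to be checked.

\begin{lemma}\label{lem:walk}
Two independent non-backtracking walks on an expander satisfy Assumption~\ref{as:2} if $\max_{j\ge1}\rho_j\le n^{-1/3-\delta}$.
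\end{lemma}

\begin{example}\label{ex}
The lemma applies to the following graphs:
\begin{enumerate}[(a)]
\item every expander of girth at least $\alpha\log_{k-1}n$, for a fixed $\alpha>2/3$;
\item w.h.p., a uniformly random $k$-regular graph;
\item the non-bipartite Ramanujan graphs of Lubotzky, Phillips and Sarnak \cite{LPS}.
\end{enumerate}
\end{example}
The lemma and the examples are verified in the Appendix.

\section{The Critical Window: Main Results}

\begin{thm}\label{thm:window}
Suppose Assumption~\ref{as:2} holds, and fix $\Lambda>0$. There are $\kappa>0$, $p=p(n)$, and a coupling of $(H_t)$, $(H_t^*)$ and a set $M\subseteq V$ with the following properties. The set $M$ contains each vertex independently with probability $p$, and is independent of each process separately. W.h.p., for all $t$ with $|t-n/2|\le\Lambda n^{2/3}$:
\begin{enumerate}[(a)]
\item any two vertices of $M$ are at the same distance, finite or infinite, in $H_t$ and in $H_t^*$;
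\item in either graph, every vertex of a component meeting $M$ is within distance $n^{1/3-\kappa}$ of $M$;
\item in either graph, every component $\mathcal C$ satisfies $\bigl||\mathcal C|-|\mathcal C\cap M|/p\bigr|\le n^{2/3-\kappa}$.
\end{enumerate}
In particular $\bigl||\mathcal C_i(H_t)|-|\mathcal C_i(H_t^*)|\bigr|\le2n^{2/3-\kappa}$ for all $i$ and all such $t$.
\end{thm}

We use the following facts about $G(n,1/n+\tau n^{-4/3})$ for fixed $\tau\in\mathbb R$. Rescale each component by dividing distances by $n^{1/3}$ and giving each vertex mass $n^{-2/3}$. The rescaled components, ordered by size, converge jointly in distribution in the Gromov--Hausdorff--Prokhorov (GHP) topology to compact measured metric spaces $\mathcal M_1^\tau,\mathcal M_2^\tau,\dots$ (\cite{ABG} and \cite[Theorem 4.1]{ABGM}). Their masses are the excursion lengths of $B(s)+\tau s-s^2/2$ above its running minimum, where $B$ is Brownian motion, and are almost surely positive and distinct \cite{Aldous}. The largest diameter of a component, divided by $n^{1/3}$, is bounded in probability \cite{ABG}. So is the largest number of independent cycles in a component \cite[Chapter 5]{JLR}.

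\begin{cor}\label{cor:limit}
Under Assumption~\ref{as:2}, let $t=\lfloor(n+\tau n^{2/3})/2\rfloor$. For every fixed $i$, the rescaled components $\mathcal C_1(H_t),\dots,\mathcal C_i(H_t)$ converge jointly in distribution to $\mathcal M_1^\tau,\dots,\mathcal M_i^\tau$ in the GHP topology.
\end{cor}

Call the vertices of $M$ \emph{marks}. The proof has three parts. Short paths between marks use only well separated times (Lemma~\ref{lem:clean}). The union of these paths has almost the same law as for independent samples (Lemmas~\ref{lem:pair} and~\ref{lem:tv}). Finally, marks are dense in their components, so that short paths determine all connections (Lemma~\ref{lem:net}).

\subsection{Preliminary Results}

All lemmas in this subsection hold for any sampler satisfying Assumption~\ref{as:2}, uniformly over its hybrids. Put
\begin{gather*}
m=\lceil n/2+\Lambda n^{2/3}\rceil,\qquad c=2m/n,\qquad \ell=\lfloor n^{1/3}\log\log n\rfloor,\qquad \gamma=\delta/100,\\
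p=n^{-2/3+4\gamma},\qquad D=\lceil1/\delta\rceil,\qquad L=20DT,\qquad R=\lceil\log^2n\rceil .
\end{gather*}
Paths are paths in $H_m$, and marks are independent of the sampler. We write $A\lesssim B$ for $A\le B(\log n)^{O(1)}$. Then
\begin{equation}\label{eq:sizes}
c^\ell\lesssim1,\qquad \ell/n+p\lesssim\rho,\qquad \ell\rho\lesssim n^{-\delta},\qquad mp\lesssim n^{1/3+4\gamma},\qquad \ell p\lesssim n^{-1/3+4\gamma}.
\end{equation}

A path is \emph{clean} if its steps are pairwise more than $3L$ apart. The \emph{head window} of a step consists of the slots within $L$ of it on the walker of its head. The \emph{tail window} is defined likewise. On a clean path $b_1,\dots,b_h$, \emph{junction} $i$ is the union of the head window of $b_i$ and the tail window of $b_{i+1}$. Junctions $0$ and $h$ have one window each.

The windows of a clean path can be treated as independent. The event $\hd(b_i)=\tl(b_{i+1})$ has probability $1/n$, and conditioning on it does not change the law of either window of junction $i$.

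A \emph{coincidence} is a pair of distinct slots with equal values. It is \emph{regular} if its slots lie in the two different windows of one junction. A \emph{ladder} is a clean path $b_1,\dots,b_R$ together with steps $a_1,\dots,a_R$ such that the tail slot of $a_i$ lies in the tail window of $b_i$, and
\[
\hd(a_i)=\tl(a_{i+1})\ne\hd(b_i)\qquad(1\le i<R).
\]
A \emph{drifting path} is a path in which consecutive steps are within $2T$ of each other, but some step is more than $15T$ from the first.

\begin{lemma}\label{lem:ladder}
A ladder exists with probability $n^{-\omega(1)}$. W.h.p.\ there is no drifting path.
\end{lemma}
\begin{proof}
Fix the steps $b_i$. Given $a_i$, sum over the choices of $a_{i+1}$ the probability of the conditions at junction $i$. By \eqref{eq:theta} the sum is at most $\theta/n$. Different junctions are independent. So the expected number of ladders is at most $2m(2L+1)(c\theta)^{R-1}=n^{-\omega(1)}$.

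Suppose a drifting path starts at time $s$ and passes time $s+15T$. The other direction is symmetric. For each $i=0,1,2,3$, two consecutive steps straddle $s+5iT$. This gives a coincidence within the interval $(s+5iT-2T,\,s+5iT+2T]$. These four intervals are more than $T$ apart. By \eqref{eq:ret}, the probability of this for some $s$ is $\lesssim m\rho^4$, which is polynomially small.
\end{proof}

\begin{lemma}\label{lem:clean}
W.h.p.\ every path $Q$ that starts at a mark and has length $h\le\ell$ satisfies the following.
\begin{enumerate}[(a)]
\item If $Q$ ends at a mark, it is clean.
\item $Q$ contains a clean subpath of length at least $h/B_0-1$, where $B_0=D(2L+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume there is no ladder and no drifting path. We extract from $Q$ a record whose probability can be bounded.

\emph{The scan.} Read the steps of $Q$ in order. A step is an \emph{anchor} if it is more than $2T$ from every recorded step and from the preceding step. In particular the first step is an anchor. Record the anchors, and call them $b_1,b_2,\dots$. A \emph{run} is a maximal sequence of consecutive non-anchors. Record the first step of each run when it is read, and the last step when the run ends.

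An anchor is \emph{crowded} if it is within $3L$ of an earlier anchor. It is \emph{bad} if it is crowded or is followed by a run. We stop as soon as $D$ bad anchors have been found.

The first step of a run is within $2T$ of a recorded step. Each later one is within $2T$ of a recorded step or of its predecessor. As no path drifts, all steps of the run are within $19T$ of steps recorded before the run. At most $D$ runs are entered. Hence every step read is within $L$ of an anchor.

When the first step of a run has been recorded, flag $b_1$, all bad anchors, all anchors that follow a run, and all recorded non-anchors. Call an anchor \emph{special} if it is within $3L$ of a flagged step. There are $O(1)$ special anchors, including the first and the latest. A non-special anchor is more than $3L$ from all other recorded steps, and both its neighbours in $Q$ are anchors.

The \emph{zone} of the run is the set of times within $L$ of an anchor whose index differs by at most $R+1$ from that of a special anchor. The zone is determined by the record so far and has size $\lesssim1$. We also stop if a step of the run lies outside its zone. Call this an \emph{escape}.

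\emph{An escape gives an irregular coincidence.} Let $a$ be the first step of the run outside the zone. It is within $L$ of an anchor $b_j$ such that $b_{j-R-1},\dots,b_{j+R+1}$ are all non-special. These anchors form a clean subpath of $Q$.

Trace the run backwards from $a$. The tail slot of the current step lies in a junction of this subpath, and forms a coincidence with the head slot of the preceding step. If the coincidence is regular, the preceding step is within $L$ of the adjacent anchor. Its tail slot then lies in the next junction in the same direction. The trace cannot reach the first step of the run in this way, since that step is flagged.

As $Q$ repeats no vertex, $R-1$ regular coincidences in succession would give a ladder along the subpath or its reversal. So we find an irregular coincidence $\{u,u'\}$. The slot $u$ lies in a junction between two non-special anchors. The slot $u'$ belongs to a step of the run before $a$, so its time is in the zone. Add $u$ and $u'$ to the record.

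\emph{The probability of a record.} Fix a possible record, with the times, directions and roles of its steps. It imposes these conditions:
\begin{itemize}
\item $\tl(b_1)$ is a mark;
\item the tail of each later anchor equals the head of the recorded step preceding it in $Q$;
\item the tail of the first step of each run equals the head of the preceding anchor;
\item after an escape, $u$ and $u'$ have the same value.
\end{itemize}
The mark contributes a factor $p$. We remove the equalities one at a time.

After an escape, first remove the coincidence together with the equality at the junction of $u$. The two windows of this junction are independent of every other slot in the conditions. We obtain the usual factor $1/n$ for the junction. We obtain a further factor at most $\rho$ if $u'$ is in the same window as $u$, and $1/n$ if it is outside the junction. There are $\lesssim1$ pairs $(u,u')$ of the first kind and $\lesssim\ell$ of the second. So an escape contributes $\lesssim\rho$ in total.

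Remove the remaining equalities in reverse order. An anchor is more than $2T$ from all steps recorded before it, so its tail condition has probability $1/n$. It has at most $2m$ choices, and only $\lesssim\ell$ if it is crowded.

Next let $f$ be the first step of a run after the anchor $b$. Once the later conditions are removed, the slots within $T$ of $b$ on the walker of its head are independent of all earlier conditions. If the tail slot of $f$ is among them, then $\tl(f)=\hd(b)$ has probability at most $\rho$, and there are $O(T)$ choices. Otherwise the probability is $1/n$, and there are $\lesssim\ell$ choices. The last step of a completed run lies in the zone and has $\lesssim1$ choices.

Thus each anchor contributes a factor $c$, and each bad anchor a further factor $\lesssim\rho$. A bad anchor has at most $\ell$ possible positions. If the scan stops early, its last anchor is bad, so these positions also determine the number of anchors. By \eqref{eq:sizes}, the probability that some $Q$ has the stated outcome is
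\begin{align*}
\text{$D$ bad anchors:}&\quad \lesssim mp\,(\ell\rho)^D\lesssim n^{-2/3+4\gamma},\\
\text{an escape:}&\quad \lesssim mp\cdot\ell\rho\cdot\rho\lesssim n^{4\gamma-2\delta},\\
\text{a full scan ending at a mark, with a bad anchor:}&\quad \lesssim mp\cdot\ell\rho\cdot\ell p\lesssim n^{8\gamma-\delta}.
\end{align*}
In the last line, $\ell p$ accounts for the number of anchors and the second mark. All three bounds are polynomially small.

A path without bad anchors is clean, which proves (a). For (b), there are at least $h/(2L+1)$ anchors, and fewer than $D$ are bad. Any sequence of consecutive anchors, none of them bad, is a clean subpath.
\end{proof}

The \emph{skeleton} $S$ is the set of edges that lie on a clean path of length at most $\ell$ between two marks. Each edge is labelled by its time. The next lemma is the key estimate.

\begin{lemma}\label{lem:pair}
For every $t$, the probability that $S$ contains the edge at time $t$ is $\lesssim\ell^2p^2$. The probability that it contains this edge and an edge at a time $t'$ with $0<|t-t'|\le T$ is $\lesssim n^{-1-\delta+16\gamma}$.
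\end{lemma}
\begin{proof}
Let $Q=(b_1,\dots,b_h)$ be a clean path between marks, with $h\le\ell$ and with $b_j$ at time $t$. Summing over $j$ and $h$, the expected number of such paths is
\begin{equation}\label{eq:through}
\lesssim\ell^2p^2\lesssim n^{-2/3+8\gamma}.
\end{equation}
This proves the first assertion.

A \emph{side slot} is a slot within $L$ of some $b_i$ with $|i-j|\le R$, whose time is not used by $Q$. There are $\lesssim1$ side slots. Call $Q$ \emph{exceptional} if a side slot has a marked value, or forms an irregular coincidence with a slot within $L$ of $Q$. A side slot whose value is a vertex of $Q$ always forms such a coincidence.

Given the equalities along $Q$, a coincidence within one window has probability at most $\rho$, and one between different junctions has probability $1/n$. A third mark costs a factor $p$. So the expected number of exceptional paths is
\[
\lesssim\ell^2p^2(\rho+\ell/n+p)\lesssim n^{-1-\delta+8\gamma}.
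\]

Now suppose $Q$ is not exceptional and there is no ladder. Let $Q'$ be a clean path of length at most $\ell$ between marks that uses time $t'$. Both slots at time $t'$ are side slots. Follow $Q'$ from this edge in either direction. If the current head slot is a side slot, its value is unmarked and is not on $Q$. So $Q'$ has a next step, which is not an edge of $Q$. If that step is within $L$ of $Q$, it is joined to the current step by a regular coincidence.

Since there is no ladder, this can go on for fewer than $R$ steps. We therefore reach a step $z$, made of side slots, whose successor is more than $L$ from all steps of $Q$. Call the maximal sequence of such distant steps after $z$ an \emph{arm}. It ends at a mark, or is followed by a step $g$ within $L$ of $Q$.

We obtain two disjoint nonempty arms, one in each direction. Each arm step is more than $L$ from $Q$, and more than $3L$ from all other steps of $Q'$. So its two values are independent of everything else we have specified. For each arm there are $\lesssim1$ choices of $z$ and at most $\ell$ choices of length, and each step contributes a factor $c$. The last head is marked with probability at most $p+3/n$, given the at most three other marks already required. Alternatively it equals $\tl(g)$, which has probability $1/n$ for each of $\lesssim\ell$ choices of $g$.

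Each arm therefore multiplies \eqref{eq:through} by $\lesssim\ell(p+\ell/n)\lesssim n^{-1/3+4\gamma}$. The total is $\lesssim n^{-4/3+16\gamma}$.
\end{proof}

\begin{lemma}\label{lem:tv}
Let $S^*$ be the skeleton for independent samples. For large $n$, the total variation distance between $(M,S)$ and $(M,S^*)$ is at most $n^{-\delta/2}$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a function of the marks and the skeleton with values in $[0,1]$. We suppress the marks from the notation. Let $S_I$ be the skeleton after deleting the edges with times in $I$. Then $S_I\subseteq S$, and deleting an edge outside a skeleton does not change that skeleton. Put $N=\{t-T,\dots,t-1\}$. It follows that
\[
\varphi(S)=\varphi(S_{\{t\}})+\varphi(S_N)-\varphi(S_{N\cup\{t\}})
\]
unless $S$ uses both the time $t$ and a time in $N$.

Apply this identity in hybrids $t-1$ and $t$. The first and third terms on the right have the same law in both. By (ii), the expectations of the second term differ by $O(n^{-10})$. By Lemma~\ref{lem:pair}, $\E\varphi(S)$ changes by $\lesssim n^{-1-\delta+16\gamma}$. Sum over $t\le m$.
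\end{proof}

Put $\varepsilon=n^{-1/3+\gamma}$ and $t_0=\lfloor(1-\varepsilon)n/2\rfloor$.

\begin{lemma}\label{lem:net}
W.h.p., for all $t\in[t_0,m]$, every vertex in a component of $H_t$ that contains a mark is within distance $n^{1/3-\gamma/2}$ of a mark.
\end{lemma}
\begin{proof}
Call the components of $H_{t_0}$ \emph{blobs}. Let $U$ be the union of the blobs that contain a mark.

\emph{Step 1: paths in marked blobs are short.} Put $h_0=\lceil3\varepsilon^{-1}\log n\rceil$. The expected number of clean paths of length $h_0$ in $H_{t_0}$ is at most $n(1-\varepsilon)^{h_0}\le n^{-2}$. So w.h.p.\ there are none. By Lemma~\ref{lem:clean}(b), every path in $H_{t_0}$ that starts at a mark is then shorter than $h_1=B_0(h_0+1)$.

\emph{Step 2: unmarked blobs are small.} We claim that w.h.p.
\begin{equation}\label{eq:susc}
\Sigma:=\sum_{\text{unmarked blobs }A}|A|^2\le n^{4/3-3\gamma/2}.
\end{equation}
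Let $X$ count the marks that share a blob with another mark. For independent samples, the simple graph underlying $H_{t_0}^*$ can w.h.p.\ be embedded in $G(n,1/n)$. There, comparison with a critical branching process gives $\Pr(|\mathcal C(v)|\ge s)=O(s^{-1/2})$ for the component $\mathcal C(v)$ of a vertex $v$. The expected number of marks joined to another mark in $G(n,1/n)$ is thus at most
\[
np\,\E\min\{1,p|\mathcal C(v)|\}=O(np^{3/2}).
\]
For our sampler, Step 1 and Lemma~\ref{lem:clean}(a) show that w.h.p.\ marks in the same blob are joined by skeleton edges with times at most $t_0$. Hence Lemma~\ref{lem:tv} gives $X\le np^{3/2}\log n$ w.h.p.

Given the blobs, the number of blobs with exactly two marks is a sum of independent indicators. It is at most $X$, and its mean is
\[
\mu=\sum_A\binom{|A|}2p^2(1-p)^{|A|-2}.
\]
As $np^{3/2}\to\infty$, Chebyshev's inequality forces $\mu\le2np^{3/2}\log n$ w.h.p. Then
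\[
\E[\Sigma\mid H_{t_0}]=\sum_A|A|^2(1-p)^{|A|}\le n+4\mu/p^2\lesssim n^{4/3-2\gamma},
\]
and Markov's inequality proves \eqref{eq:susc}.

\emph{Step 3: clean paths outside $U$ are short.} Put $J=\lceil2/\gamma\rceil+2$, and condition on $H_{t_0}$ and $M$ satisfying \eqref{eq:susc}. Consider sequences of $J$ steps with times in $(t_0+T,m]$, pairwise more than $T$ apart, in which each head lies in the same unmarked blob as the next tail. Since $m-t_0\le\varepsilon n$, their expected number is at most
\[
(2\varepsilon n)^J(\Sigma/n^2)^{J-1}\le n\,(2n^{-\gamma/2})^{J-1}=o(1).
\]
A clean path has at most one step with time in $(t_0,t_0+T]$. So w.h.p.\ every clean path avoiding $U$ has fewer than $2J$ steps after time $t_0$. By Step 1 it is shorter than $h_2=2J(h_0+1)$.

\emph{Step 4: conclusion.} Let $v$ lie in a component of $H_t$ that contains a mark. Take a path from $U$ to $v$ that meets $U$ only in its first vertex. Precede it by a path from a mark inside the blob of that vertex. The result is a path from a mark whose steps after the first $h_1$ avoid $U$.

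Put $h_3=B_0(h_1+h_2+1)\lesssim1/\varepsilon$. If the path had at least $h_3$ steps, we could apply Lemma~\ref{lem:clean}(b) to the first $h_3$ of them. This would give a clean path of length $h_2$ avoiding $U$, contrary to Step 3. So $v$ is within distance $h_3\le n^{1/3-\gamma/2}$ of a mark.
\end{proof}

\subsection{Proof of the Main Theorem}

By Lemma~\ref{lem:tv} we can couple the two marked processes so that w.h.p.\ their skeletons agree. The marks have the same law on both sides, so by coupling conditionally on them we may use a single set $M$. Assume the conclusions of Lemmas~\ref{lem:clean} and~\ref{lem:net} for both processes. For large $n$ the window lies in $[t_0,m]$. Part (b) is then Lemma~\ref{lem:net}, with $\kappa=\gamma/2$.

A geodesic of length at most $\ell$ between marks, in $H_t$ or in $H_t^*$, is clean. It therefore lies in the common skeleton and is present in both graphs. So the two distances agree whenever one of them is at most $\ell$.

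Suppose two marks are connected in one of the graphs. Assign to each vertex of a connecting path a nearest mark. By (b), consecutive assigned marks are within distance $2n^{1/3-\kappa}+1\le\ell$. So the two marks are also connected in the other graph.

In a component with diameter $d$ and $s$ independent cycles, deleting $s$ edges leaves a breadth-first tree. Every path there has length at most $(s+1)(2d+1)$. The simple graph underlying $H_m^*$ can w.h.p.\ be embedded in $G(n,1/n+(2\Lambda+1)n^{-4/3})$. By the facts quoted above, w.h.p.\ $H_m^*$ has no path longer than $\ell$ and no component larger than $n^{2/3}\log n$. All finite distances in $H_t^*$ are therefore at most $\ell$. This proves (a).

At most $2n$ different sets occur as components in each process. By Bernstein's inequality, w.h.p.\ all of them satisfy
\begin{equation}\label{eq:bern}
\bigl||\mathcal C|-|\mathcal C\cap M|/p\bigr|=O\Bigl(\sqrt{|\mathcal C|\log n/p}+\log n/p\Bigr).
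\end{equation}
By (a), a component of $H_t$ has either no marks or the same marks as a component of $H_t^*$. So \eqref{eq:bern} shows that it too has size $O(n^{2/3}\log n)$. The right side of \eqref{eq:bern} is then $\lesssim n^{2/3-2\gamma}$, which proves (c). \qed

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Take $\Lambda>|\tau|+1$. Let $t'$ be an independent Poisson time, with mean chosen so that the simple graph underlying $H_{t'}^*$ is $G(n,1/n+\tau n^{-4/3})$. This mean is $t+O(1)$. By the first assertion of Lemma~\ref{lem:pair}, w.h.p.\ no skeleton edge has its time within $\sqrt n\log n$ of $t$. Hence (a)--(c) hold w.h.p.\ for the pair $H_t,H_{t'}^*$.

The limiting masses are positive and distinct. So by (a) and (c), w.h.p.\ $\mathcal C_j(H_t)$ and $\mathcal C_j(H_{t'}^*)$ have the same marks for all $j\le i$. By (a) and (b), both are within rescaled Hausdorff distance $o(1)$ of this common metric space of marks.

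It remains to compare the measures. Fix $\eta>0$. In either component choose a maximal $\eta n^{1/3}$-separated set, without looking at the marks, and partition the component into its Voronoi cells. The number of cells is bounded in probability, by the preceding paragraph and the compactness of the limit. The bound \eqref{eq:bern} holds w.h.p.\ for all cells. So the rescaled counting measure is within Prokhorov distance $2\eta+o(1)$ of the measure that gives each mark mass $n^{-2/3}/p$. The latter measure is the same for both components. Let $\eta\to0$.
\end{proof}

\section{Discussion}

A return joins two edges that would otherwise be disjoint. This raises the branching rate by about the return probability, and the window has relative width $n^{-1/3}$. The next theorem shows that the resulting obstruction is real.

\begin{thm}\label{thm:sharp}
For every $\delta\in(0,1/3)$ there is a sampler that satisfies \eqref{eq:theta} and has return probabilities $O(n^{-1/3+\delta})$, but for which $|\mathcal C_1(H_{\lfloor n/2\rfloor})|=\Omega(n^{2/3+\delta})$ w.h.p.
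\end{thm}
\begin{proof}
Put $q=n^{-1/3+\delta}$, and cut time into blocks of a constant length $r$. Select each block independently with probability $q$. On a selected block let $W_1$ stay at one uniform vertex. Let all other samples be independent and uniform. This sampler has the stated properties.

At time $\lfloor n/2\rfloor$ the unselected blocks give $(1-q+o(q))n/2$ independent edges. By the standard count of tree components in the barely subcritical graph \cite[Chapter 5]{JLR}, w.h.p.\ these edges form at least $K=\lfloor aq^3n\rfloor$ components of size at least $q^{-2}$. Here $a>0$ is an absolute constant. Choose $\lfloor q^{-2}\rfloor$ vertices from each of $K$ such components.

The selected blocks give $(1+o(1))qn/(2r)$ stars, each with $r$ independent uniform leaves. W.h.p.\ $(1+o(1))(r-1)aK/4$ of these stars have exactly two leaves among the chosen vertices. Each such star joins a uniform pair of the $K$ components. For $r>1+4/a$ this is a supercritical random graph on $K$ vertices. Its giant component gives $\Omega(Kq^{-2})=\Omega(qn)$ connected vertices.
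\end{proof}

This sampler is not a non-backtracking walk. For walks whose return probabilities exceed $n^{-1/3}$, Theorem~\ref{thm:giant} still locates the threshold under Assumption~\ref{as:1}, but we do not determine the window. This case is allowed by the girth assumption of \cite{TS}. We expect the same limit there, around a shifted centre.

\section{Conclusion}

Two non-backtracking walks on an expander with few short cycles generate a graph process with the Erd\H{o}s--R\'enyi phase transition, which answers the question of Alon, Benjamini, Lubetzky and Sodin. Under a bound on returns, $O(1)$ random bits per edge also reproduce the sizes and the geometry of the critical components. Two natural next steps are to find the centre of the window on general expanders, and to treat the hypergraph generated by $d\ge3$ walks together with its orientability threshold.

\appendix
\section{Appendix}

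\begin{proof}[Proof of Lemma~\ref{lem:walk}]
We check \eqref{eq:theta}. The stationary walk reversed in time is again a non-backtracking walk. By Corollary~\ref{cor:mix}, there is a constant $g$ such that the terms with $|s-t|>g$ sum to at most $1/20$, for all $y$ and $y'$.

Suppose the ball of radius $g$ about $y$ is a tree. For $|s-t|\le g$, the vertex $W(s)$ is then uniform on the sphere of radius $|s-t|$. So these terms sum to at most $2/k\le2/3$ for any $y'\ne y$. For any other $y$ they sum to at most $2g$.

A vertex on a cycle of length $j$ contributes at least $k^{-j}/n$ to $\rho_j$. So only $o(n)$ of the balls fail to be trees, and \eqref{eq:theta} holds with $\theta=3/4$ for large $n$.
\end{proof}

\begin{proof}[Verification of Example~\ref{ex}]
For $j>T$ we have $\rho_j\le2/n$, so we consider only $j\le T$.

(a) This is the return estimate of \cite{ABLS}, also used in \cite{TS}. If the girth is at least $2h+1$, a return takes more than $2h$ steps. Its last $h$ steps must follow the unique path of length $h$ back to the start. Hence $\rho_j\le(k-1)^{-h}=O(n^{-\alpha/2})$.

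(b) The graph is w.h.p.\ an expander \cite{Friedman}. Expose the configuration model along the walk. The probability of any self-intersection within $j$ steps is $O(j^2/n)$. The configuration is simple with probability bounded below, so $\E\bar\rho=O(\log^3n/n)$. Thus $\bar\rho\le n^{-1/2}$ w.h.p.

(c) Let $r,q\equiv1\pmod4$ be primes, with $r$ fixed and a square modulo $q$. The graph $X^{r,q}$ is an $(r+1)$-regular expander on $n=q(q^2-1)/2$ vertices. By \cite{LPS}, the non-backtracking walks of length $j$ from a vertex to itself inject into the integer solutions of
\[
x_0^2+q^2(x_1^2+x_2^2+x_3^2)=r^j,\qquad (x_1,x_2,x_3)\ne0 .
\]
We count these as in \cite[Section 4.4]{DSV}. A solution requires $r^{j/2}\ge q$. The integer $x_0$ lies in at most two classes modulo $q^2$, so it has $O(1+r^{j/2}q^{-2})$ values. By the divisor bound, a positive integer $N\le n^{O(1)}$ has at most $N^{1/2}n^{o(1)}$ representations as a sum of three squares. Therefore
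\[
\rho_j\le r^{-j}\,(1+r^{j/2}q^{-2})\,r^{j/2}q^{-1}\,n^{o(1)}\le q^{-2}n^{o(1)}=n^{-2/3+o(1)}.\qedhere
\]
\end{proof}

\end{document}
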